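\documentclass[pre,twocolumn,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\smax}{s_{\mathrm{max}}}
\newcommand{\kav}{\langle k\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A structural criterion for explosive percolation on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the min-cluster variant of explosive percolation, where $m$ links
are compared at each step, on arbitrary connected networks with $N$ nodes
and mean degree $\kav$. For $m\gg\kav\ln N$, we prove that the order
parameter jumps from 0 to 1 if and only if no bounded set of nodes splits
the network into an extensive number of pieces. The condition on $m$ is
optimal. We also show that the exponent $\zeta$ of the transition window is
not universal, even for $m=\infty$. It equals $\max\{1/2,2-\gamma/2\}$ on
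random scale-free networks with degree exponent $\gamma>2$, and its largest
value on networks with subpolynomial degrees is exactly $3/4$.
\end{abstract}

\maketitle

\section{Introduction}

In an Achlioptas process, several random links compete at each step, and
the winner is chosen so as to keep the clusters
small~\cite{Achlioptas09}. The giant cluster then appears late and very
suddenly. On the complete graph, this ``explosive'' transition is
nevertheless continuous for any fixed number of choices, as argued in
Ref.~\cite{daCosta10} and proved by Riordan and
Warnke~\cite{Riordan11,Riordan12}. A true jump can occur if the number of
choices diverges~\cite{Riordan11,Waagen14} or if all links
compete~\cite{Nagler11}. Rules with many choices have also been studied on
lattices~\cite{Andrade11,Cho13}. The jump has been traced to a ``powder
keg'' of large clusters~\cite{Friedman09}, or to a diverging mean number of
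nodes per cluster at the onset~\cite{Hooyberghs11}. Both criteria refer to
the state of the process, and do not tell which networks bring that state
about.

Pan, Kivel\"a, Saram\"aki, Kaski and Kert\'esz~\cite{Pan11} ran the
min-cluster sum rule with $m$ choices (MC-$m$) on three social networks.
Their finite-size scaling indicated that the type of the transition depends
on both $m$ and the network, with a window exponent $\zeta\approx0.5$ in
all explosive cases. With finite samples, they could not settle the order
of the transition. Here we ask which property of a network makes it
percolate explosively, and how many choices are needed. We give a necessary
and sufficient condition that covers all connected networks, find the
optimal range of $m$ in which it holds, and derive exact window exponents.
We know of no published proof of such a criterion.

\section{Definitions and methods}

Let $G$ be a connected simple graph with $N$ nodes, $L$ links and mean
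degree $\kav=2L/N$. We use the MC-$m$ rule of Ref.~\cite{Pan11}. The
\emph{cost} of a link is zero if its ends lie in one cluster, and is
otherwise the sum of the sizes of its two clusters. Starting with no
occupied links, we repeatedly draw $m$ distinct unoccupied links uniformly
(all of them, if fewer remain) and occupy a cheapest one. Our results hold
for any way of breaking ties.

We call the occupation of an inter-cluster link a \emph{merger}. As in
Ref.~\cite{Pan11}, the control parameter is the number $\tau$ of mergers,
so there are $N-\tau$ clusters. A step is a merger exactly when all drawn
links are inter-cluster links. Hence each merger uses the cheapest of $m$
uniformly drawn inter-cluster links, and all other steps can be ignored.

Let $\smax$ be the size of the largest cluster, and $K(T)$ the number of
clusters at the last stage with $\smax\le T$. The width of the transition
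window~\cite{Achlioptas09,Pan11} is
\begin{equation}
\Delta=K(\sqrt N)-K(N/2),
\end{equation}
and $\zeta$ is defined by $\Delta=N^{\zeta+o(1)}$. Limits refer to
sequences of networks with $N\to\infty$, where $m$ may depend on $N$, and
``w.h.p.'' means with probability tending to one. We say that there is a
\emph{full jump} if $K(\eps N)/N\to0$ in probability for every $\eps>0$.
Equivalently, $\smax/N$ tends to 0 at every fixed $\tau/N<1$, and so rises
from 0 to 1 within $o(N)$ mergers.

The structural quantity that we need is $c(q)$, the largest number of
components that can be left by deleting at most $q$ nodes from $G$. Such
counts also underlie Chv\'atal's toughness~\cite{Chvatal73}. For $q\ge1$,
$c(q)$ is at most the sum of the $q$ largest degrees in any spanning tree.
Moreover, for any rule,
\begin{equation}\label{eq:lower}
K(T)\ge\max\{N/T,\;c(q)-qT\}.
\end{equation}
Indeed, the clusters meeting the $q$ deleted nodes cover at most $qT$
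nodes, and every component that they miss contains another cluster.

To handle finite $m$, we fix a tolerance $r\ge0$ and call a merger a
\emph{lapse} if more than $r$ inter-cluster links are strictly cheaper than
the chosen one. In a lapse the sample misses the $\lfloor r\rfloor+1$
cheapest links, which has conditional probability at most $e^{-mr/L}$. The
total number $b$ of lapses therefore satisfies
\begin{equation}\label{eq:lapse}
\mathbb E\,b\le Ne^{-mr/L}.
\end{equation}
In particular, $b=0$ with probability at least $1-1/N$ if $r$ equals
\begin{equation}
r_0=N\kav\ln N/m .
\end{equation}
For $m=\infty$ we have $r_0=0$ and $b=0$.

For $t\ge1$, let $P_t$ be the partition into clusters at the first stage
when at most $r$ inter-cluster links have cost $\le t$. Let $F_t$ be the
set of these links, so that $|F_t|\le r$. The partitions become coarser as
$t$ grows. Before stage $P_t$, every merger of cost above $t$ is a lapse.
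A cluster of $P_t$ built with $j$ lapses is thus a union of at most $j+1$
pieces of size $\le t$. It follows that
\begin{equation}\label{eq:KP}
K\bigl((b+1)t\bigr)\le|P_t|,
\end{equation}
and that the clusters of $P_t$ built with a lapse cover at most $2bt$
nodes.

\section{Results}

\subsection{Percolation analysis}

We begin with the order of the transition. By Eq.~\eqref{eq:lower}, no rule
can give a full jump if a few nodes hold an extensive number of pieces
together. For the MC rule with enough choices, this is the only obstacle.

\begin{theorem}\label{th:order}
(a) Let $m/(\kav\ln N)\to\infty$. There is a full jump if and only if
$c(q)=o(N)$ for every fixed $q$. If instead $c(q)\ge\delta N$ for some
fixed $q$ and $\delta>0$, the onset is continuous: w.h.p., every merger
made while $\smax\le\delta N/(2q)$ raises $\smax$ by at most $4/\delta$.

(b) If $c(q)=o(N)$ whenever $q=o(N)$, then $m/\kav\to\infty$ is enough for
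a full jump.

(c) There are networks with $c(q)=o(N)$ for every fixed $q$ that have no
full jump for any $m=O(\kav\ln N)$. On these networks, $m=o(\kav\ln N)$
gives $\smax=\tau+o(N)$ throughout the process, w.h.p.
\end{theorem}

By H\"older's inequality, (b) applies whenever $\langle k^p\rangle$ is
bounded for some $p>1$. Thus any diverging $m$ gives a full jump on
lattices and on scale-free networks with $\gamma>2$, whatever their
clustering, degree correlations or communities. Part (c) shows that the
condition on $m$ in (a) is optimal, and that one network can have
transitions of either order for diverging $m$.

Next, we turn to the width of the window.

\begin{theorem}\label{th:window}
For $N\ge64$ and any $m$, with probability at least $1-1/N$,
\begin{gather}
K(\sqrt N)/8-r_0-1\le\Delta\le K(\sqrt N),\label{eq:DK}\\
K(\sqrt N)\le N/a+c(12a\sqrt N)+2r_0\log_2N\label{eq:Kup}
\end{gather}
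for every power of two $a$ with $1\le a\le\sqrt N/8$. Hence, if $G$ has a
spanning tree of maximum degree $D$,
\begin{equation}\label{eq:D}
\Delta=O\bigl(\sqrt D\,N^{3/4}+N\kav\ln^2N/m\bigr).
\end{equation}
There are trees with $D=O(\ln N)$ on which MC-$\infty$ always has
$\Delta=\Omega(N^{3/4})$.
\end{theorem}

For $r_0=o(N)$, Eq.~\eqref{eq:DK} says that $\Delta=o(N)$ exactly when
$N/K(\sqrt N)$ diverges. This proves the criterion proposed in
Ref.~\cite{Hooyberghs11}, together with its converse, in that regime.

For networks without bottlenecks we can find $\zeta$ exactly. We write
$A\lesssim B$ if $A\le N^{o(1)}B$, uniformly in the sets and sizes
involved.

\begin{theorem}\label{th:exp}
Let $\gamma>2$, $\theta=(\gamma-2)/(\gamma-1)$ and
\begin{equation}
\zeta_\gamma=\max\{1/2,\;2-\gamma/2\}.
\end{equation}
Suppose that

(i) every connected node set $X$ with $|X|\le\sqrt N$ has $\gtrsim|X|$
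links leaving it, and

(ii) for every $q$, the sum of the $q$ largest degrees is
$\lesssim N(q/N)^\theta$.

\noindent Then $\Delta\lesssim N^{\zeta_\gamma}+N/m$ w.h.p. Suppose also
that $m\ge N^{1-\zeta_\gamma+\eps}$ for some fixed $\eps>0$ and, if
$\gamma<3$, that

(iii) there are $\gtrsim N^{(3-\gamma)/2}$ nodes that each have at least
$2\sqrt N$ neighbors of degree one.

\noindent Then $\Delta=N^{\zeta_\gamma+o(1)}$ w.h.p.
\end{theorem}

By the Cauchy--Schwarz inequality, (ii) holds with $\gamma=3$ if
$\langle k^2\rangle$ is bounded. Any such network satisfying (i) therefore
has $\zeta=1/2$ under MC-$\infty$, which is the value measured in
Ref.~\cite{Pan11}. We prove the general statements in
Sec.~\ref{sec:proofs}. Section~\ref{sec:models} gives the examples and
verifies (i)--(iii) for random scale-free networks.

\subsection{Percolation clusters and separating sets}\label{sec:proofs}

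We first show that the largest cluster grows slowly while many clusters
remain.

\begin{lemma}\label{lem:step}
A merger that is not a lapse, made when there are $K>4r$ clusters, raises
$\smax$ by at most $2N/K$.
\end{lemma}

\begin{proof}
More than $K/2$ clusters have size at most $2N/K$, and each has a link
leaving it. So more than $K/4>r$ inter-cluster links have cost at most
$\smax+2N/K$. The chosen link cannot cost more.
\end{proof}

The main step is to understand how a small cluster can survive. Its
neighbors must stay almost as large as the current merger cost. Two such
neighbors are then too large to merge with each other, so they must have
been few from the start.

\begin{lemma}\label{lem:core}
Let $a\ge1$ and $T$ be powers of two with $4a\le T\le N$. Then
\begin{equation}\label{eq:A}
|P_T|\le\frac Na+c\Bigl(\frac{6aN}T+2bT\Bigr)+4r\log_2T+b .
\end{equation}
If $b=0$, then also
\begin{equation}\label{eq:B}
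|P_T|\le\frac Na+c\Bigl(\frac{6aN}T\Bigr)+\frac{8rN}T .
\end{equation}
\end{lemma}

\begin{proof}
Call a cluster of $P_T$ \emph{small} if it has at most $a$ nodes. At most
$N/a$ clusters are not small. Call a link $xy$ \emph{pending}, with far end
$y$, if $x$ lies in a small cluster and $y$ lies outside that cluster. Let
$B_t(y)$ be the cluster of $y$ in $P_t$. If $t\le T$, the pending link is
not in $F_t$, and $B_T(y)$ was built without lapses, then
\begin{equation}\label{eq:pace}
t-a<|B_t(y)|\le t .
\end{equation}

Consider the levels $t=4a,6a,8a,12a,16a,\dots,T$, whose successive ratios
are at most $3/2$. Let $F$ be the union of their sets $F_t$, so that
$|F|\le2r\log_2T$. Let $Y$ consist of those far ends $y$ of pending links
outside $F$ for which $B_T(y)$ was built without lapses. We call the sets
$B_{4a}(y)$, $y\in Y$, \emph{cores}.

Suppose that $y,y'\in Y$ lie in different clusters at a level $t<T$. By
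Eq.~\eqref{eq:pace}, these clusters together have more than
$2(t-a)\ge3t/2$ nodes, so they are still different at the next level. By
induction, each cluster of $P_T$ contains at most one core. A cluster with
a core has more than $3T/4$ nodes. There are thus at most $4N/(3T)$ cores,
and they cover at most $6aN/T$ nodes.

Let $S$ be the union of the cores and of the clusters of $P_T$ built with
a lapse. Take a small cluster that was built without lapses and touches no
link of $F$. It is connected and disjoint from $S$, and all links leaving
it end in $S$. It is therefore a component of $G-S$. At most $2|F|+b$ small
clusters are not of this kind, which proves Eq.~\eqref{eq:A}.

For Eq.~\eqref{eq:B}, define $Y$ and the cores using only
$F=F_{4a}\cup F_T$. Again at most $4N/(3T)$ clusters of $P_T$ contain a
core. Suppose that one of them, $B$, contains several. The merger that
first brings all of them together joins two clusters $B'$ and $B''$, each
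containing a core and hence more than $a$ nodes. At that moment, every
pending link outside $F$ with far end in $B$ costs at most
\[
\max\{|B'|,|B''|\}+a<|B'|+|B''|.
\]
The merger is not a lapse, so there are at most $r$ such links. Add them to
$F$, for every such $B$. Then $|F|\le2r+4rN/(3T)\le4rN/T$, each cluster of
$P_T$ retains at most one core, and we count as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}(a,b)]
For (a), take $r=r_0=o(N)$, so that $b=0$ w.h.p. Suppose that $c(q)=o(N)$
for every fixed $q$. Fix $a$ and $\eps\in(0,1)$, and take a power of two
$T\in(\eps N/2,\eps N]$. Equations~\eqref{eq:KP} and \eqref{eq:B} give
\[
K(\eps N)\le\frac Na+c\Bigl(\frac{12a}\eps\Bigr)+\frac{16r_0}\eps
=\frac Na+o(N).
\]
As $a$ is arbitrarily large, there is a full jump. Otherwise
$c(q)\ge\delta N$ along a subsequence, for some fixed $q$ and $\delta$. By
Eq.~\eqref{eq:lower}, at least $\delta N/2$ clusters remain while
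$\smax\le\delta N/(2q)$. This excludes a full jump, and
Lemma~\ref{lem:step} bounds the increments by $4/\delta$.

For (b), fix $a$. By the assumption on $c$, there is a fixed power of two
$T\ge4a$ with $c(7aN/T)\le N/a$ for all large $N$. Take
$r=N/(a\log_2T)$. Since $mr/L\to\infty$, Eq.~\eqref{eq:lapse} gives
$b=o(N)$ w.h.p. Then $(b+1)T=o(N)$, and Eqs.~\eqref{eq:KP} and
\eqref{eq:A} give $K(\eps N)\le6N/a+o(N)$ for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Eqs.~\eqref{eq:DK}--\eqref{eq:D}]
Take $r=r_0$, assume $b=0$, and put $K=K(\sqrt N)$. Clearly $\Delta\le K$.
The lower bound in Eq.~\eqref{eq:DK} is trivial unless $K\ge5r_0$. In that
case, more than $7K/8>4r_0$ clusters are present before each of the next
$\lfloor K/8\rfloor$ mergers. By Lemma~\ref{lem:step}, after these mergers
$\smax\le\sqrt N+2N/7\le N/2$. Hence $\Delta\ge\lfloor K/8\rfloor$.

Equation~\eqref{eq:Kup} follows from Eqs.~\eqref{eq:KP} and \eqref{eq:A}
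with $T\in(\sqrt N/2,\sqrt N]$. For Eq.~\eqref{eq:D}, use $c(q)\le Dq$ and
take $a$ of order $N^{1/4}/\sqrt D$. The bound is trivial if $D>\sqrt N$.
\end{proof}

To obtain exact exponents we use one more observation. A cluster obeying
Eq.~\eqref{eq:pace} must grow in small increments, so the supply of small
clusters limits the number of cores.

\begin{proof}[Proof of Theorem~\ref{th:exp}]
Take $r=r_0$ and assume $b=0$. By (ii), $r_0\lesssim N/m$. Let $\mu(t,a)$
be the fraction of nodes that lie in clusters of $P_t$ of size at most
$a$. We claim that for powers of two with $4a\le t\le\sqrt N$,
\begin{equation}\label{eq:rec}
\mu(t,a)\lesssim\Bigl[\frac at\,\mu(t/2,4a)\Bigr]^\theta+\frac1m .
\end{equation}

Use the first construction in the proof of Lemma~\ref{lem:core}, with $t$
in place of $T$. Put $I=t/(4a)$ and $u_i=t/2+2ai$ for $0\le i\le I$. Add to
$F$ every link that lies in more than $I/4$ of the sets $F_{u_i}$. This
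adds at most $4r(I+1)/I\le8r$ links.

For a pending link outside $F$, Eq.~\eqref{eq:pace} holds at both ends of
at least $I/2$ of the intervals $[u_i,u_{i+1}]$. In each such interval, the
cluster of the far end $y$ gains between $a$ and $3a$ nodes. These nodes
form a union of clusters of $P_{t/2}$, so they are counted in
$\mu(t/2,4a)$. Thus $B_t(y)$ contains at least $aI/2=t/8$ such nodes. As
it contains only one core, the union $S$ of the cores satisfies
\[
|S|\le32\,(a/t)\,N\mu(t/2,4a).
\]
Every link leaving a small cluster lies in $F$ or ends in $S$. By (i),
$N\mu(t,a)\lesssim2|F|+\sum_{v\in S}k_v$, where $k_v$ is the degree of $v$.
Now (ii) gives Eq.~\eqref{eq:rec}.

Fix an integer $j\ge1$. Take powers of two $T\in(\sqrt N/2,\sqrt N]$ and
$a\le T/8^j$, and put
\[
z=\max\{(a/T)^{\gamma-2},1/m\},\qquad \mu_i=\mu(T/2^i,4^ia).
\]
Since $(a/T)^\theta\le z^{1-\theta}$, Eq.~\eqref{eq:rec} gives
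$\mu_i\lesssim z^{1-\theta}\mu_{i+1}^\theta+z$ for $i<j$. Starting from
$\mu_j\le1$, induction yields
\[
\mu_0\lesssim z^{1-\theta^j}\le zN^{\eta_j},\qquad
\eta_j=(\gamma-2)\theta^j/2 .
\]
The number of clusters of $P_T$ with size in $(a/2,a]$ is at most
\[
2N\mu_0/a\lesssim N^{\eta_j}\bigl(Na^{\gamma-3}T^{2-\gamma}+N/m\bigr).
\]
On $1\le a\le T$ the first term is largest at an endpoint, where it is
$O(N^{\zeta_\gamma})$. There are $O(\ln N)$ values of $a$, and only
$O(\sqrt N)$ clusters are larger than $T/8^j$. Since $\eta_j\to0$ as
$j\to\infty$, we obtain $K(\sqrt N)\lesssim N^{\zeta_\gamma}+N/m$.

Conversely, Eq.~\eqref{eq:lower} gives $K(\sqrt N)\ge\sqrt N$. If
$\gamma<3$, deleting the $q$ nodes in (iii) shows that
$c(q)\ge2q\sqrt N$, so $K(\sqrt N)\ge q\sqrt N\gtrsim N^{2-\gamma/2}$.
Finally $r_0\lesssim N^{\zeta_\gamma-\eps}$, and Eq.~\eqref{eq:DK}
transfers these bounds to $\Delta$.
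\end{proof}

\subsection{Analysis of network models}\label{sec:models}

\emph{A network with one large clique.}
To prove Theorem~\ref{th:order}(c), take a clique of $h$ hubs, with
$\sqrt N\le h\le N^{3/4}$, and share $N-h$ leaves among them as evenly as
possible. Then $c(q)\le qN/h+1$ and $\kav\le3h^2/N$. Let
$m\le A\kav\ln N$, and fix $\eps,\delta\in(0,1]$ with $96A\delta\le\eps$.

Consider a stage with at most $\delta N$ clusters, none of which holds more
than $(1-\eps)h$ hubs. The inter-cluster links include at least
$\eps h^2/2$ clique links and at most $\delta N$ leaf links. For large $N$
we have $m\le\eps h^2/4$, so the sample contains only clique links with
probability at least
\[
\Bigl(1+\frac{4\delta N}{\eps h^2}\Bigr)^{-m}
\ge N^{-12A\delta/\eps}\ge N^{-1/8}.
\]
Fewer than $h\le N^{3/4}$ mergers can use clique links. By the Chernoff
bound, w.h.p.\ some cluster holds more than $(1-\eps)h$ hubs within
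$N^{0.9}$ mergers after the number of clusters reaches $\delta N$.

Take $\eps=1/2$ and $\delta\le1/8$. The hubs of this cluster have at least
$N/2-o(N)$ leaves, of which at most $N/8$ are unattached. So $\smax\ge N/3$
while $\delta N-o(N)$ mergers remain, and there is no full jump. If
$m=o(\kav\ln N)$, we may take $\delta=1$ and any $\eps$. After the first
$N^{0.9}$ mergers, all but at most $\eps N+h$ of the others add a leaf to
the same cluster. Since $\smax\le\tau+1$, this gives $\smax=\tau+o(N)$.

\emph{A tree with $\zeta=3/4$.}
We next complete the proof of Theorem~\ref{th:window}. Take a path of $n$
nodes, the \emph{spine}. Join each spine node $v$ to its own
\emph{center} $z$ by a path $v\,u_2\,u_1\,z$. For each $i=0,\dots,j$,
attach to $z$ sixteen paths (\emph{legs}) of $2^i$ nodes. Each spine node
thus belongs to a unit of $\ell=2^{j+5}-12$ nodes. Let $j$ be large and
$n=\lfloor\ell^3/900\rfloor$. Then $N=n\ell$, $n=\Theta(N^{3/4})$, and the
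degrees are $O(\ln N)$. We use the following property of MC-$\infty$:
\begin{quote}
($*$) When clusters $C$ and $C'$ merge, no neighbor of $C$ is smaller than
$C'$.
\end{quote}

We claim that no merger of cost at most $t_*=2^{j+4}$ puts a spine node and
a center in one cluster. Otherwise consider the first that does. It has
cost $t\le t_*$, and joins a cluster $X$ meeting the spine, of size $x$, to
a cluster $Z$ containing a center $z$.

We first show that $t\le8x$. As $n>t_*$, some spine node $v\notin X$ is
adjacent to $X$. Its cluster $B$ contains no center, and $t\le|B|+x$. The
cluster of $v$ has always had a neighbor inside $X$, so by ($*$) it has
absorbed only clusters of size at most $x$. If $|B|\le x$ we are done.
Otherwise, let $B_0$ be the cluster of $v$ when its size first exceeded
$x$, so that $|B_0|\le2x$.

Every cluster $C'$ absorbed after that is adjacent to $B_0$. If not, $C'$
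is adjacent to a cluster $C$ absorbed in between. Then $C$ merged with a
cluster larger than $x$ while having a neighbor inside $C'$, contrary to
($*$). Apart from $X$, the set $B_0$ has at most one neighbor on the spine.
It has at most $2x$ other neighbors, all of type $u_1$ or $u_2$, and an
absorbed cluster containing one of these has at most two nodes. Hence
$|B|\le2x+x+4x$, and $t\le8x$.

If $t>8$, choose $i\le j$ with $2^i<t/8\le2^{i+1}$. The sixteen legs of
length $2^i$ at $z$ have at least $t>|Z|$ nodes in total. So $Z$ has a
neighbor inside one of them, of size less than $t/8\le x$, contrary to
($*$). If $t\le8$, the cluster of $z$ has always had an unattached leg of
length one as a neighbor. It has therefore absorbed only single nodes, and
$X$ is the single spine node of its unit. When this cluster absorbed $u_2$,
it already contained $z$ and $u_1$, although $u_2$ had the neighbor $X$ of
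size one. This again contradicts ($*$), and the claim follows.

At the last stage with $\smax\le t_*$, the clusters meeting the spine
therefore cover at most $3n$ nodes. Any two consecutive ones have more than
$t_*>\ell/2$ nodes together, so there are at most $12n/\ell+1$ of them.
This number cannot increase later. Since $t_*\le\sqrt N\le\ell^2/30$, at
the last stage with $\smax\le\sqrt N$ the clusters meeting the spine cover
at most
\[
(12n/\ell+1)\,\ell^2/30\le N/2
\]
nodes. Every other cluster lies within one unit. Hence
$K(\sqrt N)\ge n/2$, and Eq.~\eqref{eq:DK}, which always holds for
$m=\infty$, gives $\Delta=\Omega(N^{3/4})$.

\emph{Random scale-free networks.}
In the Chung--Lu model~\cite{Chung02}, nodes $i=1,\dots,n$ have weights
$w_i=w_0(n/i)^{1/(\gamma-1)}$ with sum $W=\Theta(n)$. We fix $w_0\ge1$ and
$\gamma>2$. Links are present independently with probabilities
$p_{ij}=\min\{1,w_iw_j/W\}$. The limiting weights satisfy
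$\langle w^2\rangle/\langle w\rangle>1$, so this is a supercritical
inhomogeneous random graph whose kernel is bounded away from zero. Such a
graph has w.h.p.\ one component of size $N=\Theta(n)$, while all others
have size $O(\ln n)$ (Ref.~\cite{Bollobas07}, Theorems 3.1 and 3.12). We
show that the large component satisfies (i)--(iii) w.h.p.

By the Chernoff bound, $k_i=O(w_i\ln n)$ for all $i$, w.h.p. Summing the
$q$ largest weights gives (ii).

For (i) we count spanning trees, as is done for Erd\H os--R\'enyi
graphs~\cite{Fountoulakis08}. Put
$\phi(u)=\langle we^{-uw}\rangle/\langle w\rangle$. As $u\downarrow0$,
$[1-\phi(u)]/u$ tends to $\langle w^2\rangle/\langle w\rangle>1$. We can
therefore choose positive $u,\eta,\lambda,\eps$, in this order, with
\[
\phi(u)<\eta<1-u,\quad 1-e^{-\lambda}>u+\eta,\quad
e^{\lambda\eps}\phi(u)<\eta .
\]
Let $X$ have $2\le s\le\sqrt n$ nodes and total weight $w_X$. The nodes of
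$X$ and those with $w_j>W/w_1$ together have weight $o(W)$. So the number
of links leaving $X$ is a sum of independent indicators with mean
$[1-o(1)]w_X$. By the exponential Markov inequality, it is at most $\eps s$
with probability at most $e^{\lambda\eps s-(u+\eta)w_X}$. Independently,
by the weighted Cayley formula, $X$ is connected with probability at most
$W^{1-s}w_X^{s-2}\prod_{i\in X}w_i$. We use
$w_X^{s-2}\le(s-2)!\,\eta^{2-s}e^{\eta w_X}$ and sum over $X$. The expected
number of connected $s$-sets with at most $\eps s$ leaving links is then
at most
\[
W\bigl\{e^{\lambda\eps}[\phi(u)+o(1)]/\eta\bigr\}^s .
\]
The sum over $s\ge\ln^2n$ tends to zero. Smaller subsets of the large
component have at least one leaving link, so (i) holds.

For (iii), let $\gamma<3$. The nodes $j>n/2$ have bounded weights, so
w.h.p.\ $\Theta(n)$ of them have no link to another such node. Condition on
the links among these nodes, and take $i$ with $w_i\ge\sqrt n\ln n$. Each
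of the $\Theta(n)$ nodes has $i$ as its only neighbor with probability
$\Omega(w_i/n)$, independently of the others. By the Chernoff bound,
w.h.p.\ every such $i$ has at least $2\sqrt n$ neighbors of degree one, and
hence lies in the large component. There are $n^{(3-\gamma)/2-o(1)}$ such
nodes $i$. Thus $\zeta=\zeta_\gamma$ for all
$m\ge N^{1-\zeta_\gamma+\eps'}$ with fixed $\eps'>0$, including
$m=\infty$.

\section{Summary and conclusions}

We have proved that, for $m\gg\kav\ln N$, a single structural property
decides between a full jump and a continuous onset under the MC rule:
whether a bounded set of nodes separates the network into extensively many
pieces. The criterion can fail for $m=O(\kav\ln N)$. The window exponent
$1/2$ seen in Ref.~\cite{Pan11} is exact for MC-$\infty$ on networks with
bounded $\langle k^2\rangle$ and no bottlenecks. Hubs raise it to
$2-\gamma/2$ on random scale-free networks with $2<\gamma<3$. Without hubs,
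bottlenecks can raise it to $3/4$ but no further.

The results also suggest a reading of the data in Ref.~\cite{Pan11}. MC-10
appeared explosive on two networks with $\kav\approx4$ and $12$. On the
third, which has large cliques and $\kav\approx100$, only MC-$\infty$ did
so consistently. This agrees with the role of $m/\kav$ above, although
asymptotic theorems cannot decide the behavior of a finite data set. We
have not classified the transition for fixed $m$, and we do not know
whether $\zeta=3/4$ can be reached with strictly bounded degrees.

\begin{thebibliography}{99}
\bibitem{Achlioptas09} D. Achlioptas, R. M. D'Souza, and J. Spencer,
Science \textbf{323}, 1453 (2009).
\bibitem{daCosta10} R. A. da Costa, S. N. Dorogovtsev, A. V. Goltsev, and
J. F. F. Mendes, Phys. Rev. Lett. \textbf{105}, 255701 (2010).
\bibitem{Riordan11} O. Riordan and L. Warnke, Science \textbf{333}, 322
(2011).
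\bibitem{Riordan12} O. Riordan and L. Warnke, Ann. Appl. Probab.
\textbf{22}, 1450 (2012).
\bibitem{Waagen14} A. Waagen and R. M. D'Souza, Eur. Phys. J. B
\textbf{87}, 304 (2014).
\bibitem{Nagler11} J. Nagler, A. Levina, and M. Timme, Nat. Phys.
\textbf{7}, 265 (2011).
\bibitem{Andrade11} J. S. Andrade, H. J. Herrmann, A. A. Moreira, and
C. L. N. Oliveira, Phys. Rev. E \textbf{83}, 031133 (2011).
\bibitem{Cho13} Y. S. Cho, S. Hwang, H. J. Herrmann, and B. Kahng, Science
\textbf{339}, 1185 (2013).
\bibitem{Friedman09} E. J. Friedman and A. S. Landsberg, Phys. Rev. Lett.
\textbf{103}, 255701 (2009).
\bibitem{Hooyberghs11} H. Hooyberghs and B. Van Schaeybroeck, Phys. Rev. E
\textbf{83}, 032101 (2011).
\bibitem{Pan11} R. K. Pan, M. Kivel\"a, J. Saram\"aki, K. Kaski, and
J. Kert\'esz, Phys. Rev. E \textbf{83}, 046112 (2011); arXiv:1010.3171.
\bibitem{Chvatal73} V. Chv\'atal, Discrete Math. \textbf{5}, 215 (1973).
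\bibitem{Chung02} F. Chung and L. Lu, Ann. Comb. \textbf{6}, 125 (2002).
\bibitem{Bollobas07} B. Bollob\'as, S. Janson, and O. Riordan, Random
Struct. Algorithms \textbf{31}, 3 (2007).
\bibitem{Fountoulakis08} N. Fountoulakis and B. A. Reed, Random Struct.
Algorithms \textbf{33}, 68 (2008).
\end{thebibliography}

\end{document}
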